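# Beyond storage capacity with non-Gaussian patterns: The range of validity of the Parisi solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spherical perceptron with the error counting cost, for inputs drawn independently from an arbitrary law of zero mean and unit variance. Györgyi and Reimann proposed that Parisi's ansatz solves this problem exactly for every such law, and their formula has recently been proved for Gaussian inputs. We determine for which laws it is true. It holds at all loads and temperatures, ground state included, if and only if no normalized weighted sum of the inputs stores a random pattern with higher probability than a Gaussian variable does. At zero margin this condition is always met. The free energy, the minimal number of errors and, at positive temperature, the density of local stabilities are then universal. For $\pm1$ inputs the condition fails at every nonzero margin. Whenever it fails, the couplings localize at large load and the formula overestimates the errors. The proof rests on a convexity property of the Gaussian free energy that is exact at finite size.

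Keywords: *perceptron, storage capacity, Parisi formula, universality, localization*

## I. Introduction

Cover [1] showed that a neuron with $N$ couplings can store about $2N$ patterns with random outputs. The inputs need only be in general position. Gardner and Derrida [2] turned storage into a problem of statistical mechanics, which made it possible to impose a margin and to ask how many errors are unavoidable once the capacity is exceeded.

That question is not convex, and it resisted replica symmetry as well as finitely many steps of its breaking [3]. The replica symmetric value is a rigorous lower bound on the errors for Gaussian inputs [4]. Györgyi and Reimann [5] wrote down the full Parisi functional and derived from it the density of local stabilities. They proposed that this solution is exact for independent inputs of any law with zero mean and unit variance.

For Gaussian inputs the proposal is now a theorem. A preprint of OpenAI [6] proves the formula at positive temperature for bounded continuous potentials. Chen and Mourrat [7] relate it to Hamilton–Jacobi equations and review other recent Gaussian results, among them those of Fu and Sohn.

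Less is known for other inputs. Lindeberg's method [8] permits their replacement by Gaussian ones as long as no single coupling is macroscopic. Montanari and Saeed [9] obtained universality of nonconvex optimization problems under such a delocalization condition. A small perturbation of the Gaussian law was treated in [10], for a quadratic potential near jamming. On the sphere, however, localization costs only a finite entropy per coupling, and entropy does not matter in the ground state. Localized vectors are indeed known to destroy universality in the Hopfield model and for some matrix norms [11].

Here we settle the question for the error counting potential in the whole ensemble of Ref. [5]. We give a necessary and sufficient condition for the formula to hold at all loads. It involves one pattern only, and it assumes neither delocalization nor any moment beyond the second. It shows that the proposal is true for every input law at zero margin, and false for binary inputs at every other margin.

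The mechanism is simple. A few large couplings act on the remaining ones as a random margin. We show that the Gaussian free energy is convex in the probability with which each pattern is stored a priori. A random margin therefore never does better than the fixed margin with the same storage probability.

Section II defines the model. Section III recalls the Parisi functional and states the theorem. The convexity is proved in Sec. IV. Sections V and VI treat delocalized and localized couplings, and Sec. VII the local stabilities. Section VIII is devoted to large loads and to examples.

## II. The storage problem and its free energy

There are $M=\lfloor\alpha N\rfloor$ patterns. Their inputs $S_k^\mu$ are independent, with a fixed law $\mathcal L$ of mean zero and variance one. Their outputs $\xi^\mu$ are independent fair signs. We put $a^\mu=\xi^\mu S^\mu$ and represent the couplings by the unit vector $v=J/\sqrt N$. The local stabilities and the cost are

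$$
\Delta^\mu=a^\mu\cdot v,\qquad H(v)=\sum_{\mu=1}^M V(\Delta^\mu).\tag{2.1}
$$

Unless stated otherwise, $V$ is the error counting potential $V_\kappa(y)=\mathbf 1\{y\le\kappa\}$. Thus a pattern is stored when its stability exceeds the margin $\kappa$.

Let $\sigma$ be the uniform probability measure on the sphere. For a subset $B$ of the sphere we define

$$
F(B)=-\beta^{-1}\ln\int_B e^{-\beta H}d\sigma\quad(\beta<\infty),\qquad F(B)=\inf_B H\quad(\beta=\infty).\tag{2.2}
$$

For the whole sphere we write $F$, and $f_N=F/N$. At $\beta=\infty$, $F$ is the minimal number of errors. Gibbs averages are denoted by $\langle\cdot\rangle$ and averages over the patterns by $\mathbb E$.

Let $\Phi$ and $\phi$ be the normal distribution function and density, and let $Dz=\phi(z)dz$. Two probabilities govern the problem:

$$
p=\Phi(-\kappa),\qquad p_*=\sup_{n\ge1}\ \sup_{v\in\mathbb R^n,\ |v|=1}\ \mathbb P\Big(\xi\sum_{k=1}^n v_kS_k>\kappa\Big).\tag{2.3}
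$$

The central limit theorem gives $p_*\ge p$.

We shall use three elementary estimates. The concentration, symmetrization and contraction inequalities behind them can be found in [12].

First, changing one pattern moves $F(B)$ by at most the oscillation of $V$. By the bounded differences inequality, $F(B)$ is sub-Gaussian about its mean on the scale $\sqrt N$, uniformly in $B$ and $\beta$. It therefore suffices to compute means. Moreover, the expected minimum of polynomially many such variables is within $O(\sqrt{N\ln N})$ of the smallest mean.

Second, put $\Lambda=\sup_{|w|\le1}\sum_\mu|a^\mu\cdot w|$. Symmetrization and contraction give

$$
\mathbb E\Lambda\le M+2\,\mathbb E\Big|\sum_\mu a^\mu\Big|\le(\alpha+2\sqrt\alpha)N.\tag{2.4}
$$

For every vector $w$ and $s>0$, at most $\Lambda|w|/s$ patterns have $|a^\mu\cdot w|\ge s$.

Third, for $\delta\le1$ any subset of the sphere contains a $\delta$-net with at most $(3/\delta)^N$ points. In particular, a cap of radius $\delta$ has measure at least $(\delta/3)^N$. Integrate over the cap of radius $\eta^2$ around any unit vector $v^*$, where $0<\eta\le1$. This yields

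$$
F\le\sum_\mu V_{\kappa+\eta}(a^\mu\cdot v^*)+\eta\Lambda+\beta^{-1}N\ln(3/\eta^2).\tag{2.5}
$$

## III. The Parisi scheme and its range of validity

Let $\beta<\infty$, $0\le q_0<\dots<q_R<1$ and $0<x_1<\dots<x_R<1$. The order parameter $x(q)$ equals $0$ below $q_0$, $x_r$ on $[q_{r-1},q_r)$, and $1$ from $q_R$ on. For bounded $V$ define

$$
\begin{aligned}
Y_R(y)&=\ln\int Dz\,e^{-\beta V(y+z\sqrt{1-q_R})},\\
Y_{r-1}(y)&=x_r^{-1}\ln\int Dz\,e^{x_rY_r(y+z\sqrt{q_r-q_{r-1}})}.
\end{aligned}\tag{3.1}
$$

The energetic and entropic terms of Ref. [5] are

$$
f_e[x;V]=-\frac1\beta\int Dz\,Y_0(z\sqrt{q_0}),\qquad
f_s[x]=-\frac1{2\beta}\int_0^1\Big[\frac1{\int_q^1x}-\frac1{1-q}\Big]dq.\tag{3.2}
$$

The Parisi value is the supremum over all such step functions,

$$
\mathcal P(V)=\sup_x\{f_s[x]+\alpha f_e[x;V]\}.\tag{3.3}
$$

We take the following result from the literature.

**Gaussian theorem [6].** *For Gaussian inputs, $\beta<\infty$ and bounded Lipschitz $V$, one has $\mathbb Ef_N\to\mathcal P(V)$.*

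In [6] the supremum runs over all nondecreasing $x:[0,1]\to[0,1]$, and $f_e$ is given by a control problem that reduces to (3.1) for step functions. The two suprema agree. Indeed, approximate $x$ from above by step functions equal to $1$ near $q=1$. This does not decrease $f_s$, and $f_e$ is $L^1$-continuous in $x$ when $V$ is Lipschitz.

We also use the cascade representation of (3.1) [6,13]. For each step function $x$ there is a random probability measure $\pi$ on $\mathbb R$, with $\mathbb E\pi=Dz$, such that for all bounded $V$

$$
f_e[x;V]=-\beta^{-1}\,\mathbb E\ln\pi(e^{-\beta V}).\tag{3.4}
$$

The local stability density $\rho_x$, called $P(1,\cdot)$ in [5], is the response to a change of the potential:

$$
\int A\rho_x=\frac{d}{d\lambda}f_e[x;V_\kappa+\lambda A]\Big|_{\lambda=0}
=\mathbb E\,\frac{\pi(Ae^{-\beta V_\kappa})}{\pi(e^{-\beta V_\kappa})}.\tag{3.5}
$$

It is a probability density bounded by $e^\beta\phi$.

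Call $V$ *admissible* if $V=V_\kappa-\lambda A$, where $|\lambda|\le1$, $|A|\le1$, and $A$ has three bounded derivatives. Such a $V$ lies between two potentials $W_-\le W_+$ with values in $[-1,2]$ and three bounded derivatives, for which $\int Dz\,(W_+-W_-)$ is as small as we please.

For any random $\pi$ with mean $Dz$, and any $V,V'$ with values in $[-1,2]$,

$$
\mathbb E\big|\ln\pi(e^{-\beta V})-\ln\pi(e^{-\beta V'})\big|\le\beta e^{3\beta}\int Dz\,|V-V'|.\tag{3.6}
$$

This applies to (3.4). It also applies to the finite Gaussian system, one pattern at a time, with $\pi$ the law of $\Delta^\mu$ under the Gibbs measure of the other patterns. Hence the Gaussian theorem extends to admissible potentials.

We write $f_G(p)=\mathcal P(V_\kappa)$ for $p=\Phi(-\kappa)$, and set $f_G(1)=0$. This quantity is nonincreasing in $\beta$, and at $\beta=\infty$ we define it as the limit. A unit vector is called *$\tau$-flat* if $\max_k|v_k|\le\tau$. The set of these vectors is denoted by $D_\tau$.

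**Theorem.** *Let $\mathcal L$ be any law of mean zero and variance one. Let $\kappa\in\mathbb R$, $\alpha>0$ and $0<\beta\le\infty$.*

*(a) The free energy satisfies*

$$
f_G(p_*)\le\liminf_N\mathbb Ef_N\le\limsup_N\mathbb Ef_N\le f_G(p).\tag{3.7}
$$

*(b) If $p_*=p$, then $f_N\to f_G(p)$ in mean and in probability. If also $\beta<\infty$, two further statements hold in probability. For every $\tau>0$, the Gibbs weight of the complement of $D_\tau$ is at most $e^{-N\tau^2/2+o(N)}$. For $v$ drawn from the Gibbs measure, the empirical law of the $\Delta^\mu$ converges weakly to a density $\rho$ that does not depend on $\mathcal L$. This $\rho$ is the weak limit of $\rho_x$ along every maximizing sequence in (3.3).*

*(c) As $\alpha$ and $\alpha\beta$ tend to infinity, the lower and upper limits of $\mathbb Ef_N/\alpha$ tend to $1-p_*$, whereas $f_G(p)/\alpha\to1-p$. Thus if $p_*>p$, the Parisi formula fails for all large $\alpha$ and $\alpha\beta$. There is then a $\tau>0$ such that, with probability tending to one, $D_\tau$ has exponentially small Gibbs weight or, at $\beta=\infty$, contains no ground state.*

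The formula therefore holds at all loads exactly when $p_*=p$. At $\kappa=0$ the variable in (2.3) is symmetric, so $p_*=p=1/2$ for every $\mathcal L$.

## IV. Response to a single pattern

The following lemma is the basis of the proof. It adapts the conditioning argument by which the density of a maximum of unit Gaussians is written as $\phi$ times a monotone function [14].

**Lemma 1.** *Let $\nu$ be a probability measure on the unit sphere of $\mathbb R^n$, let $g$ be a standard Gaussian vector, and let $b>0$. Then*

$$
\psi(p)=\mathbb E\ln\Big(1+b\,\nu\{v:\ g\cdot v+\Phi^{-1}(p)>0\}\Big)\tag{4.1}
$$

*is concave on $[0,1]$ and increases from $0$ to $\ln(1+b)$.*

*Proof.* Suppose first that $\nu$ has finitely many distinct atoms $v_i$, with weights $\nu_i$. The fields $z_i=g\cdot v_i$ are almost surely distinct. Put

$$
\omega_i=\sum_j\nu_j\mathbf 1\{z_j>z_i\},\qquad d_i=\ln\frac{1+b\omega_i+b\nu_i}{1+b\omega_i}.
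$$

Adding the atoms in decreasing order of their fields gives the telescoping identity

$$
\ln\big(1+b\,\nu\{g\cdot v>-t\}\big)=\sum_i d_i\,\mathbf 1\{z_i>-t\}.
$$

Write $z_j=(v_i\cdot v_j)z_i+\zeta_{ij}$, where the family $(\zeta_{ij})_j$ is independent of $z_i$. Given $z_i=s$, the event $z_j>z_i$ reads $\zeta_{ij}>(1-v_i\cdot v_j)s$. Since $v_i\cdot v_j\le1$, the weight $\omega_i$ is nonincreasing in $s$. Since $d_i$ decreases with $\omega_i$, the function $G(s)=\sum_i\mathbb E[d_i\mid z_i=s]$ is nondecreasing. Therefore

$$
\psi(p)=\int_{-\Phi^{-1}(p)}^\infty G(s)\phi(s)\,ds=\int_0^pG\big(-\Phi^{-1}(p')\big)\,dp'
$$

has a nonincreasing derivative.

For general $\nu$, use the empirical measures of an independent sample from $\nu$. The law of large numbers and dominated convergence give pointwise convergence of $\psi$, which preserves concavity. ∎

Consider now $M$ Gaussian patterns $g^\mu\in\mathbb R^n$ with individual offsets $t_\mu\in[-\infty,\infty]$. Their cost is $\sum_\mu\mathbf 1\{g^\mu\cdot v+t_\mu\le0\}$. Let $\Psi_n(p_1,\dots,p_M)$ be the mean free energy as a function of $p_\mu=\Phi(t_\mu)$, and abbreviate $\Psi_n(p)=\Psi_n(p,\dots,p)$.

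Given the other patterns, pattern $\mu$ adds $1-\psi(p_\mu)/\beta$ to the mean free energy. Here $b=e^\beta-1$, and $\nu$ is the Gibbs measure of the others. Hence $\Psi_n$ is convex and nonincreasing in each argument, with total decrease one. The same holds at $\beta=\infty$. Indeed, the set of ground states is open, so at fixed $n$ the free energy tends to the minimal cost as $\beta\to\infty$.

Two consequences follow. Let the offsets be random, independent of each other and of the $g^\mu$, with $\mathbb E\Phi(t_\mu)\le p'$. Jensen's inequality in one argument after another gives

$$
\mathbb E\,\Psi_n\big(\Phi(t_1),\dots,\Phi(t_M)\big)\ge\Psi_n(p').\tag{4.2}
$$

Convexity also bounds each slope by that of the chord from zero, so

$$
0\le\Psi_n(p')-\Psi_n(p'')\le M\,\frac{p''-p'}{p'},\qquad0<p'\le p''\le1.\tag{4.3}
$$

Both inequalities hold for every size and temperature.

As a first application we pass to zero temperature for Gaussian inputs. In (2.5) take $\eta=1/\beta$, and let $v^*$ be a ground state at margin $\kappa+\eta$. By (2.4) and (4.3), for $\beta\ge2$,

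$$
0\le\mathbb Ef_N(\beta)-\mathbb Ef_N(\infty)\le C\,\frac{\ln\beta}{\beta},
$$

with $C$ independent of $N$. The limits in $N$ and $\beta$ thus commute. Since one pattern changes $\Psi$ by at most one, we obtain for every fixed $k$

$$
N^{-1}\Psi_{N-k}(p')\to f_G(p'),\qquad0<p'\le1,\quad0<\beta\le\infty.\tag{4.4}
$$

## V. Delocalized couplings

We need Lindeberg's replacement [8] in a form that uses two moments only.

**Lemma 2.** *Let $\beta<\infty$, and let $W$ be bounded with three bounded derivatives. Let $\nu$ be a finite nonzero measure on $\tau$-flat unit vectors, and fix offsets $t_\mu$ and outputs $\xi^\mu$. When the inputs are replaced by Gaussian ones, the mean of*

$$
-\beta^{-1}\ln\int\exp\Big(-\beta\sum_\mu W(t_\mu+a^\mu\cdot v)\Big)\,d\nu(v)
$$

*changes by at most $CM\big(\tau+\mathbb E[S^2\min(1,\tau|S|)]\big)$. The constant $C$ depends only on $\beta$ and $W$.*

*Proof.* Fix all patterns but one, and let $\langle\cdot\rangle$ be their Gibbs measure. Put $h(y)=\ln\langle e^{-\beta W(t+y\cdot v)}\rangle$. The integrand is bounded above and away from zero, so Hölder's inequality gives, uniformly in $y$,

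$$
|\partial_k^2h|\le C\langle v_k^2\rangle,\qquad|\partial_k^3h|\le C\langle|v_k|^3\rangle\le C\tau\langle v_k^2\rangle.
$$

Replace the components of the remaining pattern one by one, expanding $h$ to second order around $y_k=0$. The first two moments match. The remainder is at most $C\langle v_k^2\rangle y_k^2\min(1,\tau|y_k|)$. Now sum over $k$, using $\sum_k\langle v_k^2\rangle=1$, and then over the patterns. ∎

By dominated convergence, the error per pattern vanishes as $\tau\to0$.

For Gaussian inputs the restriction to $D_\tau$ is harmless. Rotation invariance gives $\mathbb E\langle\mathbf 1_{D_\tau^c}\rangle=\sigma(D_\tau^c)$, and

$$
\sigma(D_\tau^c)\le2Ne^{-N\tau^2/2}.\tag{5.1}
$$

So $F(D_\tau)-F\to0$ in probability. This difference is deterministically $O(N)$, hence its mean is $o(N)$.

Apply Lemma 2 to the smooth potentials $W_\pm$ that enclose an admissible $V$, and then use (3.6). For every law $\mathcal L$ and $\beta<\infty$ we find

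$$
\lim_{\tau\to0}\ \limsup_{N\to\infty}\ \big|N^{-1}\mathbb EF(D_\tau;V)-\mathcal P(V)\big|=0.\tag{5.2}
$$

Since $F\le F(D_\tau)$, this proves the upper bound in (3.7) for finite $\beta$. The case $\beta=\infty$ follows from $f_N(\infty)\le f_N(\beta)$.

## VI. Localized couplings

Put $B_s=\{v:\max_k|v_k|>s\}$ for $0\le s<1$, so that $B_0$ is the whole sphere. We prove

$$
\liminf_N N^{-1}\big[\mathbb EF(B_s)+\beta^{-1}\ln\sigma(B_s)\big]\ge f_G(p_*).\tag{6.1}
$$

At $\beta=\infty$ we take $s=0$. The case $s=0$ is the lower bound in (3.7).

Fix a small $\eta>0$, and a multiple $L$ of $\eta$ with $L\ge1/\eta$ and $\Phi(-L)\le\eta$. Fix also a smooth $W$ with $|W'|\le2/\eta$ and

$$
\mathbf 1\{y\le-\eta\}\le W(y)\le\mathbf 1\{y\le0\}.\tag{6.2}
$$

We shall next choose a small $\tau$, with $\tau\le s$ if $s>0$, and then a large integer $K$. Neither depends on $N$.

We sort the coupling vectors by the critical index used in the theory of threshold functions [15]. Order the components of $v$ by decreasing modulus, $|v_{(1)}|\ge|v_{(2)}|\ge\cdots$. Let $r_k$ be the norm of what remains after deleting the first $k$. Call $v$ *regular* if $r_k>0$ and $|v_{(k+1)}|\le\tau r_k$ for some $0\le k\le K$.

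We use the Vapnik–Chervonenkis (VC) inequality [16] in the following form. For a class of sets of fixed VC dimension, the empirical frequencies of $M$ independent samples are uniformly within $\eta$ of the probabilities, except with probability $e^{-cM}$ for large $M$. This survives a union over the at most $(N+1)^K$ index sets $I$ with $|I|\le K$.

### A. Regular vectors

A regular vector has the form $v=(u,rw)$. Here $u\in\mathbb R^I$ with $|I|=k\le K$ holds the $k$ largest components, $r=\sqrt{1-|u|^2}>0$, and $w$ is a $\tau$-flat unit vector in $\mathbb R^{I^c}$. Pattern $\mu$ is an error exactly when

$$
t_\mu+a^\mu_{I^c}\cdot w\le0,\qquad t_\mu=(u\cdot a_I^\mu-\kappa)/r.
$$

With $z$ an independent standard normal variable,

$$
\mathbb E\Phi(t_\mu)=\mathbb P(u\cdot a_I+rz>\kappa)\le p_*.\tag{6.3}
$$

To see the inequality, complete $u$ by $n$ equal components $r/\sqrt n$ in (2.3) and let $n\to\infty$.

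We now reduce the possible offsets to a finite list. Round $t_\mu$ upward to the grid $\{-L,-L+\eta,\dots,L,+\infty\}$. This can only remove errors, and it raises $\Phi(t_\mu)$ by at most $\eta$. The rounded offset is a function $\theta(a_I^\mu)$, taken from a family $\Theta_k$ indexed by $u$.

For $\theta,\theta'\in\Theta_k$, the set $\{\theta\ne\theta'\}$ is a Boolean combination of a bounded number of half-spaces. These sets therefore form a VC class. In particular, there is a finite sample on which all of them have frequency within $\eta$ of their probability. Choose one member of $\Theta_k$ for each possible restriction to this sample. This gives a finite family $\Theta_k'$, independent of $N$, such that every member of $\Theta_k$ differs from some member of $\Theta'_k$ with probability at most $\eta$.

Apply the VC inequality to the patterns themselves. With probability $1-o(1)$, for every $I$ and $u$ there is a $\theta\in\Theta_k'$ such that, for all $w$,

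$$
H(u,rw)\ge H_{I,\theta}(w)-2\eta M,\qquad
H_{I,\theta}(w)=\sum_\mu\mathbf 1\{\theta(a_I^\mu)+a_{I^c}^\mu\cdot w\le0\}.\tag{6.4}
$$

Let $F_{I,\theta}$ be the free energy (2.2) of $H_{I,\theta}$ over the $\tau$-flat vectors of the sphere in $\mathbb R^{I^c}$. We claim that for small enough $\tau$

$$
\mathbb EF_{I,\theta}\ge\Psi_{N-k}\big(\min(1,p_*+2\eta)\big)-C\eta N,\tag{6.5}
$$

with $C$ depending only on $\alpha$.

Suppose first that $\beta<\infty$. Lower the cost by replacing the indicator with $W$. Condition on all $\xi^\mu$ and $a_I^\mu$, and use Lemma 2 to make the remaining inputs Gaussian. Patterns with infinite offset contribute nothing. For small $\tau$ the error is at most $\eta M$. Next extend the integral to the whole sphere and use the left inequality of (6.2). Both steps lower the free energy.

We arrive at the Gaussian model of Sec. IV, with independent offsets $\theta(a_I^\mu)+\eta$. By (6.3), their mean storage probability is at most $p_*+2\eta$. Now (4.2) gives (6.5).

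For $\beta=\infty$, again replace the indicator with $W$. Take an $\eta^2$-net $\mathcal N$ inside the flat set. Restricting $w$ to $\mathcal N$ raises the minimum by at most $2\eta\Lambda$. Consider the free energy with counting measure on $\mathcal N$ at inverse temperature

$$
\beta'=\eta^{-1}\ln(3/\eta^2).
$$

It differs from the minimum over $\mathcal N$ by at most $\eta N$, for any inputs. Apply Lemma 2 at $\beta'$, return to the minimum, and extend it to the whole sphere. Then (6.2), (4.2) and (2.4) give (6.5) as before. In both cases the choice of $\tau$ is independent of $K$.

There are only polynomially many pairs $(I,\theta)$. Concentration, (4.3) and (4.4) therefore yield

$$
\mathbb E\min_{I,\theta}F_{I,\theta}\ge N\big(f_G(p_*)-C'\eta\big)-o(N),\tag{6.6}
$$

where $C'$ depends only on $\alpha$ and $p$.

For $I=\emptyset$ the left side of (6.3) equals $p$. The same argument then shows that, for every $\beta\le\infty$ and small enough $\tau$,

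$$
\liminf_N N^{-1}\mathbb EF(D_\tau)\ge f_G(p)-C'\eta.\tag{6.7}
$$

### B. The remaining vectors

If $v$ is not regular, then $|v_{(k+1)}|\ge\tau r_k$ and $r_{k+1}\le(1-\tau^2)^{1/2}r_k$ for all $k\le K$. Writing $r=r_K$, we get

$$
|v_{(j)}|\ge\tau(1-\tau^2)^{-(K-m)/2}\,r,\qquad j\le m\le K.\tag{6.8}
$$

Let $h$ be the contribution of the $K$ largest components to $a\cdot v$. We claim that, for suitable $K$,

$$
\mathbb P(h>\kappa-Lr)\le p_*+2\eta.\tag{6.9}
$$

If $r=0$ this follows from the definition of $p_*$. Otherwise the left side is at most

$$
\mathbb P(a\cdot v>\kappa)+\mathbb P(|a\cdot v-h|\ge Lr)+\mathbb P(|h-\kappa|\le Lr).
$$

The first term is at most $p_*$. The second is at most $L^{-2}\le\eta$ by Chebyshev's inequality.

For the third we use the Kolmogorov–Rogozin inequality [17]. It states that if $m$ independent variables each give probability at most $1-c$ to every interval of a given length, then their sum gives probability at most $C_0/\sqrt{cm}$ to every such interval. The constant $C_0$ is absolute.

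Since $\mathcal L$ is not a point mass, there are $\ell,c>0$ such that it gives mass at most $1-c$ to every interval of length $\ell$. Choose $m$ with $C_0/\sqrt{cm}\le\eta$. Then choose $K$ so large that (6.8) implies $\ell|v_{(j)}|\ge2Lr$ for $j\le m$. Conditioning on $\xi$ and on the other inputs bounds the third term by $\eta$. This proves (6.9).

A stored pattern has either $h^\mu>\kappa-Lr$ or $a^\mu\cdot v-h^\mu>Lr$. By (6.9) and the VC inequality for half-spaces in $\mathbb R^K$, at most $(p_*+3\eta)M$ patterns are of the first kind. At most $\Lambda/L$ are of the second kind. So, with probability $1-o(1)$, all nonregular vectors satisfy

$$
H(v)\ge(1-p_*-3\eta)M-\eta\Lambda.\tag{6.10}
$$

This bound is sufficient, because $F\le\int H\,d\sigma$ gives $f_G(p_*)\le\alpha(1-p_*)$.

### C. Combination of the bounds

Let $X$ be the smaller of $\min_{I,\theta}F_{I,\theta}-2\eta M$ and the right side of (6.10). Then $X\le M$. By (6.6), concentration and (2.4),

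$$
\mathbb EX\ge N\big(f_G(p_*)-C''\eta\big)-o(N).
$$

On the event where (6.4) and (6.10) hold, $\min H\ge X$ if $\beta=\infty$.

For $\beta<\infty$, note that for fixed $I$ the vector $w$ is uniform and independent of $u$ under $\sigma$. If $s>0$, a regular vector in $B_s$ has $\max_k|u_k|>s$, because $\tau\le s$. This condition on $u$ has probability at most $\sigma(B_s)$. Integrating first over $w$, then over $u$, and summing over $I$, we find on the same event

$$
\int_{B_s}e^{-\beta H}d\sigma\le\big[(N+1)^K+1\big]\,\sigma(B_s)\,e^{-\beta X}.
$$

On the complementary event we use $H\ge0$, at a cost $o(N)$ in the mean. Letting $\eta\to0$ proves (6.1), and with it part (a).

## VII. Expectation values and local stabilities

Assume $p_*=p$. Convergence of $f_N$ follows from (3.7) and concentration.

Let $\beta<\infty$. The Gibbs weight of $B_\tau=D_\tau^c$ equals $e^{-\beta(F(B_\tau)-F)}$. By (6.1) and (5.1) it is at most $e^{-N\tau^2/2+o(N)}$ in probability. Delocalization is thus a consequence of the criterion.

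For the stabilities we use a bound that touches the free energy from one side, as in [10,18]. Take a maximizing sequence in (3.3) for $V_\kappa$. Since $\rho_x\le e^\beta\phi$, we may pass to a subsequence along which $\rho_x$ converges weakly to a density $\rho$. Let $|A|\le1$ have three bounded derivatives, and put $\bar A=\int A\rho$.

By (3.4), the second derivative of $f_e[x;V_\kappa-\lambda A]$ in $\lambda$ is $-\beta$ times a mean variance of $A$. It is therefore at least $-\beta$. Passing to the limit along the subsequence gives

$$
\mathcal P(V_\kappa-\lambda A)\ge\mathcal P(V_\kappa)-\alpha\lambda\bar A-\tfrac12\alpha\beta\lambda^2.\tag{7.1}
$$

Fix $\epsilon>0$, and let $E$ be the set of $v\in D_\tau$ with $M^{-1}\sum_\mu A(\Delta^\mu)\ge\bar A+\epsilon$. For $0<\lambda\le1$,

$$
\beta^{-1}\ln\langle\mathbf 1_E\rangle\le-\lambda M(\bar A+\epsilon)-F(D_\tau;V_\kappa-\lambda A)+F.
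$$

By (5.2), (7.1) and concentration, the right side divided by $N$ is asymptotically at most

$$
-\alpha\lambda\epsilon+\tfrac12\alpha\beta\lambda^2+o_\tau(1),
$$

where $o_\tau(1)$ vanishes as $\tau\to0$. This is negative if we take first $\lambda$ and then $\tau$ small. The same argument applies to $-A$, and the complement of $D_\tau$ has vanishing weight. Hence $M^{-1}\sum_\mu A(\Delta^\mu)\to\bar A$ in probability.

A countable family of such functions $A$ determines weak convergence, so the empirical law converges to $\rho$. It can have only one limit. Every maximizing sequence and every subsequence therefore gives the same $\rho$. This completes part (b).

## VIII. Results at large load

For Gaussian inputs, (6.2) gives $H(v)\ge\sum_\mu W(g^\mu\cdot v-\kappa)$. Apply symmetrization and contraction to this sum. At every temperature and every margin we obtain

$$
\alpha(1-p-\eta)-4\sqrt\alpha/\eta\le f_G(p)\le\alpha(1-p).\tag{8.1}
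$$

Thus $f_G(p)/\alpha\to1-p$. Together with (3.7), Eq. (8.1) at $p_*$ shows that $\mathbb Ef_N/\alpha$ is asymptotically at least $1-p_*$.

Conversely, fix $\epsilon>0$. By (2.3) there are a unit vector $v^*$ with finitely many components and an $\eta\le\epsilon$ such that $\mathbb P(a\cdot v^*>\kappa+\eta)\ge p_*-\epsilon$. Then (2.4) and (2.5) give

$$
\limsup_N\frac{\mathbb Ef_N}{\alpha}\le1-p_*+\epsilon+\eta\Big(1+\frac2{\sqrt\alpha}\Big)+\frac{\ln(3/\eta^2)}{\alpha\beta}.\tag{8.2}
$$

This proves the limits in part (c).

If $p_*>p$ and both $\alpha$ and $\alpha\beta$ are large, it follows that $\limsup\mathbb Ef_N<f_G(p)$. By (6.7) and concentration, there are then $\tau,c>0$ such that $F(D_\tau)-F\ge cN$ with probability tending to one. This is the asserted localization, and the theorem is proved.

We finally evaluate the criterion in several cases.

*Zero margin.* Here $p_*=p$ for every law. The minimal fraction of errors converges to $f_G(1/2)/\alpha$, taken at $\beta=\infty$, for every load. This covers discrete, skewed and heavy-tailed inputs of finite variance. In particular, the example $\kappa=0$, $\alpha=3$ of Ref. [5] has the same ground state energy throughout the ensemble considered there.

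*Binary inputs.* Take $n$ equal couplings with $n$ even, and let $y_n$ be the fractional part of $\kappa\sqrt n/2$. The normal approximation to the symmetric binomial law, with continuity correction [19], gives the storage probability

$$
\Phi\Big(-\kappa+\frac{2y_n-1}{\sqrt n}\Big)+O(1/n).
$$

If $\kappa\ne0$, the sequence $\kappa\sqrt n/2$ is unbounded and its increments vanish. So $y_n\ge3/4$ infinitely often, and $p_*>p$. For $\pm1$ inputs the Parisi formula thus holds at all loads if and only if $\kappa=0$.

*Gaussian scale mixtures.* Let $S$ be a centered Gaussian variable with a random variance of mean one. The Laplace law and the Student laws of finite variance are examples. Given the variances, $a\cdot v$ is Gaussian with a variance $s$ of mean one. For $\kappa>0$ its storage probability is $\chi(s)=\Phi(-\kappa/\sqrt s)$, with $\chi(0)=0$.

The function $\chi$ is convex below $\kappa^2/3$ and concave above. For $\kappa\le1$, its tangent at $s=1$ has the intercept

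$$
\Phi(-\kappa)-\tfrac12\kappa\phi(\kappa)\ge0,
$$

because $\Phi(-\kappa)\ge\kappa\phi(\kappa)/(1+\kappa^2)$. The tangent therefore lies above $\chi$ everywhere, and $\mathbb E\chi(s)\le\chi(1)$. Hence the formula holds for all these laws, at all loads and temperatures, when $0\le\kappa\le1$.

*Uniform inputs.* The simulation in Ref. [5] started from uniformly distributed inputs and used $\kappa=1$. A single coupling then stores a pattern with probability $(\sqrt3-1)/(2\sqrt3)>0.21$, whereas $p<0.16$. The formula therefore fails for this law at large load.

When $p_*>p$, the theorem does not locate the load at which localization sets in. In particular, it does not decide the simulated point $\alpha=1$. For such laws, the bounds (3.7) and the limit in part (c) are what we can prove about the free energy.
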